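# Rank Resilience and Identifiability of Pattern Matrices over the Real Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** A pattern matrix marks each entry as a fixed zero, a generic number, or a number that a perturbation may choose freely. Over the complex field, either almost all realizations can be perturbed to a given rank or almost none can. Physical perturbations are real, and for them this dichotomy fails. In this paper, we prove that for every fixed $r\ge3$, the rank $r$ completion problems of patterns without fixed zeros are exactly the rational systems of quadratic equations with generic right-hand sides, up to rational changes of coordinates and free parameters. We deduce that deciding whether almost all real realizations can be brought to rank $r$ is complete for the class $\forall\exists\mathbb R$. We also show that deciding whether a pattern determines almost every positive semidefinite matrix of rank $r$ is $\forall\mathbb R$-complete, and hence coNP-hard. Under standard complexity assumptions, this rules out the exact uniqueness test sought by Singer and Cucuringu. Applications to structured systems are given.

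## 1 Introduction

Many properties of a linear system are rank conditions, and structured system theory aims to decide them from the pattern of the system matrices. Zhang, Xia and Wang [1] introduced the *generic rank resilience* (GRR) problem. It asks whether almost all realizations of a pattern can be given a prescribed low rank by altering a prescribed set of entries. They proved a generic dichotomy for complex perturbations and gave matching conditions for a rank loss of one. They also observed that the dichotomy fails for real perturbations, and left this case without an exact criterion.

Without fixed zeros, GRR is the generic low-rank matrix completion problem. Two basic questions about it have remained open over the reals.

The first is *existence*: which patterns admit a real completion of rank $r$ for almost all data? Over $\mathbb C$, a Jacobian evaluated at a random point decides this [2,3,11]. Over $\mathbb R$, several minimum ranks may occur on open sets of data. These *typical ranks* have been bounded in general and determined for special families [4,5].

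The second is *uniqueness*: which patterns determine almost every matrix of rank $r$? For Euclidean distance matrices, Gortler, Healy and Thurston [6] gave an exact test that runs in randomized polynomial time. Singer and Cucuringu [2] proposed analogous tests for positive semidefinite (PSD) and rectangular matrices. Their condition was proved sufficient [3,8], but uniqueness in the PSD model is not a generic property [7], and no exact efficient test has been found.

Known hardness results for matrix completion, such as [9,10], use specially chosen data and do not address these questions. The difficulty is that a pattern contains no numbers, so there is no evident way to write an equation into it.

To see what numbers would allow, consider a PSD matrix $Y$ of order two and rank one. Suppose that $Y_{12}$ and $Y_{11}+\theta Y_{22}$ are measured, with $\theta\ne0$. The two symmetric rank-one matrices that fit the data are

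$$
\begin{bmatrix}Y_{11}&Y_{12}\\Y_{12}&Y_{22}\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}\theta Y_{22}&Y_{12}\\Y_{12}&Y_{11}/\theta\end{bmatrix}.
$$

A generic $Y$ is therefore the only PSD solution exactly when $\theta<0$. If $\theta$ were a polynomial in other measured quantities, deciding uniqueness would amount to deciding the sign of that polynomial. We show that individual entries of a larger generic matrix can simulate such measurements exactly.

Our contributions are as follows. First, we prove that every quadratic map can be realized by a pattern in any fixed rank $r\ge3$ (Section 3). Second, we show that real GRR is $\forall\exists\mathbb R$-complete, even without fixed zeros (Section 4). Third, we show that generic uniqueness is $\forall\mathbb R$-complete for PSD matrices and for single entries of rectangular matrices. For a whole rectangular matrix, we prove that uniqueness almost everywhere is the same over $\mathbb R$ and $\mathbb C$, and is equivalent to recognizing birational quadratic maps (Section 5). We do not settle the complexity of that last problem. Applications appear in Section 6.

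Several ingredients are borrowed. Coning and the addition of a row with $r$ observed entries are standard [2,3,7]. Computing by intersecting lines goes back to von Staudt and Mnëv [12]. Simplifying a map by adding variables together with outputs follows [13]. The proof of Theorem 4 adapts the averaging argument used for frameworks in [14]. The main new step is Lemma 8, which performs such an intersection among unknown generic rows without changing the set of completions.

**Notations.** $\mathbb F$ is $\mathbb R$ or $\mathbb C$. $\mathcal V_r$ is the variety of $n\times m$ matrices of rank at most $r$, where $r\le n,m$. The map $\pi_\Omega$ extracts the entries in a set $\Omega$ of positions. "Almost all" means all outside a proper subvariety. Density refers to the Euclidean topology. $\mathbb Q(X)$ is the field generated by the entries of $X$, and $\langle\cdot,\cdot\rangle$ is the standard bilinear form. A *quadratic* is a polynomial of degree at most two.

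## 2 Real rank resilience and identifiability

Let $\mathcal M\in\{0,*,?\}^{n\times m}$, and let $\Omega$ be its set of $*$ positions. A *realization* is a matrix supported on $\Omega$. A *perturbation* is a matrix supported on the $?$ positions.

**Definition 1.** $\mathcal M$ is *structurally rank $r$ completable over $\mathbb F$* if, for almost all realizations $M$ over $\mathbb F$, some perturbation $\Delta M$ over $\mathbb F$ gives $\operatorname{rank}(M+\Delta M)\le r$.

For $\mathbb F=\mathbb C$, deciding this is the $k$-GRR problem of [1] with $k=n-r$. We call the case $\mathbb F=\mathbb R$ *real GRR*.

**Definition 2.** A pattern without fixed zeros is *rank $r$ identifiable over $\mathbb F$* if almost every $X\in\mathcal V_r(\mathbb F)$ is the only completion of $\pi_\Omega(X)$ in $\mathcal V_r(\mathbb F)$. A position $e$ is *identifiable* if, for almost every $X$, all these completions agree at $e$. *PSD identifiability* of a symmetric pattern is defined by replacing $\mathcal V_r(\mathbb F)$ with the real PSD matrices of rank at most $r$.

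PSD identifiability is called global completability in [7,8]. In the symmetric model, positions are unordered pairs and may lie on the diagonal.

**Example 1.** The $4\times4$ pattern with $?$ on the diagonal and $*$ elsewhere is structurally rank two completable over $\mathbb C$. Over $\mathbb R$, both two and three are typical ranks [3,4].

The classes $\exists\mathbb R$, $\forall\mathbb R$ and $\forall\exists\mathbb R$ consist of the problems that reduce in polynomial time to the truth of real sentences with the indicated quantifier blocks. They contain NP, coNP and $\Pi_2^p$, respectively. Polynomials in formulas are written with additions, subtractions and multiplications. We use the following known results.

**Lemma 1.**

1. [15,16,17] It is $\forall\exists\mathbb R$-complete to decide sentences $\forall\tau\in[-1,1]^p\ \exists x\in[-1,1]^q\ \varphi(\tau,x)$, where $\varphi$ is built from strict polynomial inequalities using $\wedge$ and $\vee$.
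2. [15] It is $\exists\mathbb R$-complete to decide whether an integer polynomial, of degree bounded by a suitable absolute constant, takes a positive value.
3. [18, Thm. 14.16, with Cauchy's root bound] If $\mu\neq0$ is the unique real number satisfying a formula of length $\ell$ with a bounded number of quantifier blocks, then $|\mu|>2^{-2^N}$ for $N=\ell^{O(1)}$.
4. [19,20] Deciding whether a set defined by an existential formula has nonempty interior belongs to $\exists\mathbb R$.

We also recall that a semialgebraic set with empty interior lies in a proper variety. This variety can be taken over $\mathbb Q$ when the set is defined over $\mathbb Q$.

## 3 The quadratic realization principle

A matrix is *generic of rank $r$* if its entries satisfy exactly the polynomial relations over $\mathbb Q$ that hold on $\mathcal V_r$. We may take $X_{ij}=\langle u_i,v_j\rangle$, where the $r$-dimensional vectors $u_i,v_j$ have independent indeterminate coordinates. In the symmetric model we take $v_i=u_i$.

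Every rectangular completion problem is quadratic. Indeed,

$$
X=\begin{bmatrix}I_r\\U\end{bmatrix}V \tag{1}
$$

parametrizes $\mathcal V_r$ birationally, and every entry is quadratic in $(U,V)$. Our main structural result is the converse.

**Theorem 1 (Quadratic realization principle).** *Fix $r\ge3$. Given integer quadratics $F_1,\dots,F_s$ in $p$ variables, one can construct in polynomial time a matrix size, a set $\Omega_0$ of positions, and distinct positions $e_1,\dots,e_s\notin\Omega_0$ with the following property. Let $X$ be generic of rank $r$, and put $t=\pi_{\Omega_0}(X)$. Then there is $z\in\mathbb Q(X)^p$ such that $(t,z)$ is algebraically independent, $\mathbb Q(X)=\mathbb Q(t,z)$, and*

$$
X_{e_j}=\lambda_jF_j(z)+\mu_j,\qquad \lambda_j,\mu_j\in\mathbb Q(t),\quad\lambda_j\ne0 .
$$

The theorem follows from the next proposition, whose proof is deferred to Section 7.

**Proposition 1.** *Fix $r\geq3$ and either the rectangular or the symmetric model. Given integer linear forms $\ell_1,\dots,\ell_s$ in the entries of a matrix, one can construct in polynomial time a matrix size, a set $\Omega_0$, and distinct positions $e_j\notin\Omega_0$ with the following property. For $X$ generic of rank $r$ and $t=\pi_{\Omega_0}(X)$, there is a generic rank-one matrix $Y$ with entries in $\mathbb Q(X)$ such that:*

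1. *$t$ is algebraically independent over $\mathbb Q(Y)$, and $\mathbb Q(X)=\mathbb Q(Y)(t)$.*
2. *$X_{e_j}=\lambda_j\ell_j(Y)+\mu_j$, with $\lambda_j,\mu_j\in\mathbb Q(t)$ and $\lambda_j\ne0$.*
3. *In the symmetric model, there is a nonempty open set $T$ such that, for almost all real symmetric $X$ of rank $r$, we have $X\succeq0$ if and only if $Y\succeq0$ and $t\in T$.*

**Proof of Theorem 1.** Write a generic rank-one matrix indexed by $0,\dots,p$ as $Y_{ij}=\kappa x_iy_j$, with $x_0=y_0=1$. Put $z_i=(x_i+y_i)/2$ and $c_i=(x_i-y_i)/2$, so that $z_0=1$ and $c_0=0$. Then $\kappa,c_1,\dots,c_p,z_1,\dots,z_p$ are independent generators of $\mathbb Q(Y)$, and

$$
Y_{00}=\kappa,\qquad Y_{i0}-Y_{0i}=2\kappa c_i,\qquad
Y_{ij}+Y_{ji}=2\kappa(z_iz_j-c_ic_j). \tag{2}
$$

For a quadratic $P=\sum_{0\le i\le j\le p}P_{ij}z_iz_j$, define $\ell_P=\sum P_{ij}(Y_{ij}+Y_{ji})$. By (2), $\ell_P-2\kappa P(z)\in\mathbb Q(\kappa,c)$.

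Apply Proposition 1 to $Y_{00}$, the $p$ forms $Y_{i0}-Y_{0i}$, and the forms $\ell_{F_j}$. Add the positions of the first $p+1$ forms to $\Omega_0$. This adjoins exactly $\kappa$ and $c$ to $\mathbb Q(t)$, which proves the theorem. $\square$

The next lemma translates the statement about fields into one about numerical matrices.

**Lemma 2.** *Let $F=(F_1,\dots,F_s)$ be a polynomial map for which the conclusion of Theorem 1 holds. Let $\mathcal M_F$ have $*$ on $\Omega=\Omega_0\cup\{e_1,\dots,e_s\}$ and $?$ elsewhere.*

1. *$\mathcal M_F$ is structurally rank $r$ completable over $\mathbb F$ if and only if $F(\mathbb F^p)$ is dense in $\mathbb F^s$.*
2. *If $F$ has finite generic fibers, then for almost all $X\in\mathcal V_r(\mathbb F)$, the map $z$ is a bijection from the completions of $\pi_\Omega(X)$ in $\mathcal V_r(\mathbb F)$ to the solutions $z'\in\mathbb F^p$ of $F(z')=F(z(X))$.*

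**Proof.** The map $X\mapsto(t,z)$ is an isomorphism over $\mathbb Q$ between nonempty Zariski open sets $\mathcal U\subseteq\mathcal V_r$ and $\mathcal U'$. Shrink them so that all $\lambda_j,\mu_j$ are defined and all $\lambda_j$ are nonzero. The substitution $X_{e_j}\mapsto(X_{e_j}-\mu_j)/\lambda_j$ is a homeomorphism of a dense open part of the data space. It identifies $\pi_\Omega|_{\mathcal U}$ with $(\mathrm{id}\times F)|_{\mathcal U'}$.

The $\mathbb F$-points of $\mathcal U$ are dense in $\mathcal V_r(\mathbb F)$, since the latter is a polynomial image of an affine space. Those of $\mathcal U'$ are dense in their affine space. Restricting to these sets therefore leaves the closures of both images unchanged. A dense semialgebraic subset of a real space, or a dense constructible subset of a complex space, contains almost all points. This proves 1).

Under the hypothesis of 2), both images have dimension $\dim\mathcal V_r$. The complements of $\mathcal U$ and $\mathcal U'$ have smaller dimension, so almost all fibers avoid them. This proves 2). $\square$

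The argument for 2) applies equally to Proposition 1, with $Y$ in place of $z$.

## 4 Complexity of real GRR

**Theorem 2.** *Real GRR is $\forall\exists\mathbb R$-complete. For every fixed $r\ge3$, it remains so for patterns that have no fixed zeros and are structurally rank $r$ completable over $\mathbb C$.*

We need a version of Lemma 1(1) with a gap between its two cases. It is proved in Section 7.

**Lemma 3.** *Given integer quadratics $q_1,\dots,q_d$ in $(\sigma,x)$, it is $\forall\exists\mathbb R$-hard to distinguish the following cases:*

- *(Y) For every real $\sigma$, some real $x$ satisfies all $q_j(\sigma,x)>0$.*
- *(N) For some real $\sigma^*$, no real $x$ satisfies all $q_j(\sigma^*,x)\ge0$.*

*One may assume that the inequalities $q_j\ge-1$ confine $x$ to a bounded set independent of $\sigma$.*

**Proof of Theorem 2.** The completable realizations form a semialgebraic set, so the problem is whether this set is dense. Density says that for every $M$ and $\varepsilon>0$, some product $UV$ of inner dimension $r$ has the required zeros and is within $\varepsilon$ of $M$ on $\Omega$. This proves membership.

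For hardness, take an instance of Lemma 3. Let $Q_j(x_0,y,x)=x_0^2\,q_j(y/x_0,x/x_0)$, and define the quadratic map

$$
F(\sigma,x_0,y,x,\omega)=\bigl(\sigma,\ y-x_0\sigma,\ x_0^2-\omega_0^2,\ Q_1-\omega_1^2,\ \dots,\ Q_d-\omega_d^2\bigr).
$$

This map is surjective over $\mathbb C$, since one can solve for $y$ and $\omega$. By Lemma 2, it suffices to show that its real image is dense in case (Y) and is not dense in case (N).

In case (Y), fix a target $(\sigma,c,b_0,\dots,b_d)$, and choose $x^*$ with all $q_j(\sigma,x^*)>0$. Put $y=x_0\sigma+c$ and $x=x_0x^*$. As $x_0\to\infty$,

$$
Q_j=x_0^2\,q_j(\sigma+c/x_0,\,x^*)\longrightarrow+\infty .
$$

For large $x_0$, we can therefore solve for real $\omega_0,\dots,\omega_d$. Hence $F$ is surjective over $\mathbb R$.

In case (N), suppose that a sequence of real values of $F$ converges to $(\sigma^*,0,1,0,\dots,0)$. Eventually $x_0^2\ge1/2$, so

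$$
y/x_0\to\sigma^*,\qquad q_j(y/x_0,\,x/x_0)\ge-o(1).
$$

The vectors $x/x_0$ are then bounded. A limit point satisfies all $q_j(\sigma^*,\cdot)\ge0$, a contradiction. Thus the real image is not dense. $\square$

**Remark 1.** These patterns contain a fully observed $r\times r$ block (Section 7), so no rank below $r$ is typical. It is therefore $\forall\exists\mathbb R$-hard to decide whether a pattern has only one typical rank. Unless the polynomial hierarchy collapses, real GRR has no criterion in NP or coNP. This excludes conditions like those of [1], which ask for a set of columns that passes polynomially many matching tests.

## 5 Uniqueness of completions

### 5.1 Hardness over the real field

**Theorem 3.** *Fix $r\geq3$.*

1. *Deciding rank $r$ PSD identifiability is $\forall\mathbb R$-complete.*
2. *Deciding whether a given position of a rectangular pattern is identifiable over $\mathbb R$ is $\forall\mathbb R$-complete.*
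3. *Deciding whether a rectangular pattern determines all matrices in some nonempty open subset of $\mathcal V_r(\mathbb R)$ is $\exists\mathbb R$-hard.*

We first show how to multiply an unknown by a polynomial in known quantities.

**Lemma 4.** *Given $f\in\mathbb Z[\tau]$ of bounded degree, one can construct in polynomial time a list $g$ of integer quadratics and an integer quadratic $G$, in variables $z=(z_1,z_2,\tau,\zeta)$, such that $(z_1,z_2,\tau,g)$ is a polynomial coordinate system and*

$$
G-z_1-f(\tau)z_2\in\mathbb Z[\tau,g].
$$

**Proof.** For each term $c\,\tau_{i_1}\cdots\tau_{i_d}$ of $f$, put $\zeta_0=z_2$ and introduce new variables $\zeta_1,\dots,\zeta_d$. Include the polynomials $\zeta_a-\tau_{i_a}\zeta_{a-1}$ in $g$. This is a triangular change of coordinates, and induction gives $\zeta_d-\tau_{i_1}\cdots\tau_{i_d}z_2\in\mathbb Z[\tau,g]$. Let $G$ be $z_1$ plus the sum of the $c\,\zeta_d$ over all terms. $\square$

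**Proof of Theorem 3.** In 1) and 2), the factors of matrices that have an offending second completion form an existentially defined set. The answer is negative exactly when this set has nonempty interior. Lemma 1(4) gives membership in $\forall\mathbb R$.

For hardness, take $f\neq0$ as in Lemma 1(2), apply Lemma 4, and write $\theta=f(\tau)$. Either $\theta<0$ for almost all $\tau$, or $\theta>0$ on a nonempty open set.

*Part 1).* Let $z$ have $p$ coordinates. Let $Y$ be generic symmetric of rank one, with indices $0,\dots,p,\,0',\dots,p',\,\infty$. Apply the notation of (2) to the block $(Y_{ij'})$, and put $\alpha=Y_{00}$ and $\beta=Y_{0\infty}$. Row $0$ consists of the entries $\alpha x_i$, $\kappa y_j$ and $\beta$, and it determines $Y$. Hence $(\kappa,c,z,\alpha,\beta)$ are independent generators of $\mathbb Q(Y)$. Moreover, $Y_{\infty\infty}=\beta^2/\alpha$, and a real $Y$ with $\alpha\neq0$ is PSD exactly when $\alpha>0$.

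Apply Proposition 1 to the following forms, and observe $\Omega_0$ together with all their positions:

- the forms $\kappa$ and $2\kappa c_i$ from (2);
- the forms $\ell_P$, for each component $P$ of $(\tau,g,G)$;
- $d_1=Y_{00}-2\kappa z_1$, $d_2=Y_{\infty\infty}-2\kappa z_2$, and $\beta$.

The forms $d_1,d_2$ are linear in $Y$, because $2\kappa z_i=Y_{i0'}+Y_{0i'}$. By Lemma 4, the values of all these forms are birationally equivalent to

$$
\kappa,\ c,\ \tau,\ g,\ d_1,\ d_2,\ \beta,\quad \alpha+\theta\beta^2/\alpha .
$$

Replacing the last item by $\alpha$ gives independent generators of $\mathbb Q(Y)$. So almost every PSD matrix $X$ has exactly two symmetric completions of rank at most $r$. They correspond to $\alpha$ and $\alpha'=\theta\beta^2/\alpha$. Both are real, and they share the same $t\in T$.

By Proposition 1(3), the second completion is PSD exactly when $\theta>0$. The conditions $\alpha>0$ and $t\in T$ place no restriction on $\tau$. Thus the pattern is PSD identifiable if and only if $f$ takes no positive value.

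*Part 2).* Add variables $a,b$, and let

$$
F=(\tau,\ g,\ G,\ a^2-z_1,\ b^2-z_2,\ ab).
$$

Apply Theorem 1 to $(F,a^2)$, and leave the position $e$ of the last component unobserved. By Lemma 4, a fiber of $F$ corresponds to the pairs $(a',b')$ with

$$
a'^2+\theta b'^2=a^2+\theta b^2,\qquad a'b'=ab .
$$

Generically these are $\pm(a,b)$ and $\pm(\sqrt\theta\,b,\ a/\sqrt\theta)$. The last two change the value of $a^2$, and they are real exactly when $\theta>0$. By Lemma 2, $e$ is identifiable if and only if $f$ takes no positive value.

*Part 3).* Add variables $a,b,\xi$, and let

$$
F=(\tau,\ g,\ G,\ \xi+a^2-z_1,\ b^2-z_2,\ \xi a,\ (\xi-1)b).
$$

Put $c_0=\xi+a^2+\theta b^2$, $c_1=\xi a$ and $c_2=(\xi-1)b$. A generic fiber corresponds to the roots $\xi'$ of

$$
\xi'+\frac{c_1^2}{\xi'^2}+\frac{\theta c_2^2}{(\xi'-1)^2}=c_0 .
$$

If $\theta<0$, the intermediate value theorem gives a root in each of $(-\infty,0)$, $(0,1)$ and $(1,\infty)$. If $\theta>0$, the left side is positive for $\xi'>0$ and increases from $-\infty$ to $+\infty$ on $\xi'<0$. There is then exactly one real root whenever $c_0<0$. By Lemma 2, a nonempty open set of uniquely completable matrices exists if and only if $f$ takes a positive value. $\square$

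In particular, PSD identifiability has no randomized polynomial-time test unless $\mathrm{NP}\subseteq\mathrm{BPP}$.

### 5.2 Whole rectangular matrices

For a whole rectangular matrix, the quadratic structure makes uniqueness almost everywhere independent of the field.

**Theorem 4.** *For every $r$, a pattern is rank $r$ identifiable over $\mathbb R$ if and only if it is so over $\mathbb C$. For fixed $r\geq3$, deciding this is polynomial-time equivalent to deciding whether an integer quadratic map is birational onto its image.*

**Proof.** Use (1) to write $\pi_\Omega$ as a quadratic map $F$. Choose a real point $x$ with algebraically independent coordinates. If $\mathbb Q(F(x))=\mathbb Q(x)$, then $\pi_\Omega$ is birational onto its image. The dimension argument of Lemma 2 gives identifiability over both fields.

Otherwise, some automorphism of $\mathbb C$ fixes $\mathbb Q(F(x))$ and sends $x$ to a point $w\ne x$. The coordinates of $w$ are algebraically independent, and $F(w)=F(x)$. If $w$ is real, then $x$ has a second real preimage.

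If $w$ is not real, write $w=y+\mathrm ih$ with $y,h$ real and $h\ne0$. The imaginary part of $F(w)$ is $DF(y)h$, so $DF(y)h=0$. Since $F$ is quadratic,

$$
F(y+\rho h)=F(y-\rho h)\qquad\text{for all }\rho .
$$

For every nonzero rational polynomial $P$, the polynomial $\rho\mapsto P(y+\rho h)$ is nonzero at $\rho=\mathrm i$. Hence $y+\rho h$ has algebraically independent coordinates for all but countably many real $\rho$.

In both cases, a real point with algebraically independent coordinates has a second real preimage. The two matrices differ, because a matrix (1) with $\operatorname{rank}V=r$ determines $U$ and $V$. The points with a second real completion form a semialgebraic set over $\mathbb Q$, which therefore has nonempty interior. Identifiability thus fails over both fields.

The last assertion follows from (1) and Theorem 1. $\square$

**Remark 2.** Theorem 1 is false for cubics. The map $z\mapsto z^3+z$ is injective over $\mathbb R$ and has degree three over $\mathbb C$. By Lemma 2 and Theorem 4, no pattern realizes it.

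**Corollary 1.** *For every fixed $r\ge3$, counting the complex rank $r$ completions of generic data is #P-hard.*

**Proof.** Given a nonzero $a\in\mathbb Z^d$ and $b\in\mathbb Z$, let $\nu$ be the number of $\epsilon\in\{\pm1\}^d$ with $\langle a,\epsilon\rangle=b$. Computing $\nu$ is the #P-hard counting version of subset sum. Take

$$
F=\Bigl(z_1^2-z_0^2,\ \dots,\ z_d^2-z_0^2,\ z_0\bigl(\textstyle\sum_i a_iz_i-bz_0\bigr)\Bigr).
$$

These quadrics have exactly $\nu<2^d$ common projective zeros, and the first $d$ quadrics meet transversally at each of them. By the theorems of Bertini and Bézout, $d$ generic combinations of the quadrics have $2^d-\nu$ further zeros. Thus a generic projective fiber has $2^d-\nu$ points, and a generic affine fiber has $2(2^d-\nu)$. Lemma 2 completes the proof. $\square$

## 6 Applications to structured systems

Consider $\dot x=Ax+Bu$. The dimension of the left kernel of $[A,B]$ is the geometric multiplicity of zero as an uncontrollable mode. It counts the independent linear functions of the state that remain constant under every input.

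**Proposition 2.** *Given a system pattern, a perturbation pattern and an integer $k$, it is $\forall\exists\mathbb R$-complete to decide whether, for almost all real $(A,B)$, a real perturbation makes this multiplicity at least $k$. This holds even when complex perturbations are known to do so.*

**Proof.** For $n$ states, this is real GRR for $[A,B]$ with $r=n-k$. Any pattern in Theorem 2 takes this form after appending enough columns of $?$ entries, which does not affect completability. $\square$

Next, let $y=Cx$, where $x$ is a stationary $r$-dimensional state with a fixed covariance $P\succ0$. Suppose that only specified entries of the output covariance $\Sigma=CPC^{\intercal}$ can be measured.

**Proposition 3.** *For every fixed $r\ge3$, it is $\forall\mathbb R$-complete to decide whether the measured entries determine $\Sigma$, among models with $r$ states, for almost all $C$.*

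**Proof.** As $C$ varies, $\Sigma$ ranges over all PSD matrices of rank at most $r$. Apply Theorem 3(1). $\square$

## 7 Proofs of Proposition 1 and Lemma 3

### 7.1 Proof of Proposition 1

We treat both models together. In the symmetric model, adding a row or a column means adding one new index. We identify rows and columns with their vectors $u_i$ and $v_j$.

A *frame* is a triple $(X,Y,t)$. Here $X$ is generic, $Y$ is a generic rank-one matrix with entries in $\mathbb Q(X)$, and $t$ is a list that is algebraically independent over $\mathbb Q(Y)$ and satisfies $\mathbb Q(X)=\mathbb Q(Y)(t)$. The members of $t$ are called *measurements*, and they need not be entries. We may replace $t$ by any list of the same length that generates $\mathbb Q(t)$. We write $a\equiv b$ when $a-b\in\mathbb Q(t)$.

We first compute the forms $\ell_j$ using one extra kind of measurement. We then replace those measurements by entries.

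**Lemma 5 (Coning).** *Let $X$ be generic of rank $\rho$. Take a scalar $a$, a row $b$ and a column $c$ of new indeterminates, with $c=b^\intercal$ in the symmetric model. Then*

$$
X^+=\begin{bmatrix}a&b\\c&X+cb/a\end{bmatrix}
$$

*is generic of rank $\rho+1$, and $\mathbb Q(X^+)=\mathbb Q(X)(a,b,c)$. For real symmetric values with $a\neq0$, we have $X^+\succeq0$ if and only if $a>0$ and $X\succeq0$.*

**Proof.** Taking the Schur complement of $a$ inverts the construction and lowers the rank by one. In the symmetric model, $X^+$ is congruent to $\operatorname{diag}(a,X)$. $\square$

When coning, we measure the new row and column. Every old entry then changes only by an element of $\mathbb Q(t)$. If all measurements were entries, we can keep them as the entries in the same positions.

From now on, $X$ has rank three and $L=\mathbb Q(X)$. A *virtual row* is an $L$-linear combination of the $u_i$. Virtual columns are defined likewise. The following lemmas also hold with rows and columns exchanged.

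**Lemma 6 (Extension).** *Let $w_1,w_2,w_3$ be linearly independent virtual rows, and add a generic column $v$. The three numbers $\langle w_a,v\rangle$ are algebraically independent over $L$ and generate the new field over $L$.*

**Proof.** They are an invertible linear transform of the three new indeterminates. Pairing with three old columns and using Cramer's rule shows that each old row is an $L$-linear combination of the $w_a$. This gives every entry $\langle u_i,v\rangle$. In the symmetric model we also have $\langle v,v\rangle=y^\intercal H^{-1}y$, where $y_a=\langle w_a,v\rangle$ and $H$ is the Gram matrix of the $w_a$. $\square$

The extra measurements are the *cross-differences*

$$
D(i,g;j,h)=\langle u_i-u_g,\ v_j-v_h\rangle=X_{ij}-X_{ih}-X_{gj}+X_{gh}.
$$

**Lemma 7 (Subtraction).** *Given positions $(i,j)$ and $(i',j')$, a frame can be enlarged by two rows and two columns so that a new unmeasured entry is $\equiv X_{ij}-X_{i'j'}$. Every new measurement is an entry or a cross-difference.*

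**Proof.** We perform four additions.

1. Add a column $h$, and measure its entries in three old rows that include $i$ and $i'$.
2. Add a row $g$. Measure $X_{gj}$, $D(i,g;j,h)$, and its entry in a column other than $j,h$. Then $X_{gh}\equiv-X_{ij}$.
3. Add a row $g'$ in the same way, so that $X_{g'h}\equiv-X_{i'j'}$.
4. Add a column $h'$. Measure $X_{gh'}$, $D(g,g';h,h')$, and its entry in a row other than $g,g'$.

Up to signs and additive elements of the previous field, each addition measures the new vector against three independent virtual vectors. By Lemma 6, we still have a frame. Finally,

$$
X_{g'h'}\equiv X_{g'h}-X_{gh}\equiv X_{ij}-X_{i'j'} .\qquad\square
$$

The next lemma removes a virtual row that lies in the intersection of two planes.

**Lemma 8 (Elimination).** *Let $f=\langle w,\psi\rangle$ be a measurement, where $\psi\ne0$ is a virtual column. Suppose that*

$$
w=c_1p_1+c_2p_2=c_3q_1+c_4q_2, \tag{3}
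$$

*where the $p_a,q_a$ are virtual rows and $w,p_1,q_1$ are linearly independent. Suppose also that the $c_a$ are nonzero elements of the field $K$ generated by the other measurements.*

*Add three generic columns $v^1,v^2,v^3$ and three generic rows. Replace $f$ by the seven measurements*

$$
\langle p_1,v^1\rangle,\ \langle p_2,v^1\rangle,\quad
\langle q_1,v^2\rangle,\ \langle q_2,v^2\rangle,\quad
\langle p_1,v^3\rangle,\ \langle p_2,v^3\rangle,\ \langle q_1,v^3\rangle
$$

*and the twelve pairings of the new rows with $v^1,v^2,v^3,\psi$. The result is a frame with the same $Y$, and its list $t'$ satisfies $\mathbb Q(t)\subseteq\mathbb Q(t')$.*

**Proof.** Use the pairings with $w,p_1,q_1$ as coordinates. Write $(f_a,x_a,y_a)$ for the coordinates of $v^a$, and $(f,x,y)\in L^3$ for those of $\psi$. By (3), the first seven measurements generate the same field over $K$ as

$$
f_1,x_1,\quad f_2,y_2,\quad f_3,x_3,y_3 .
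$$

Write $\psi=\sum_a\gamma_av^a$. Each $\gamma_a$ is nonzero, because $\psi$ and any two new columns are independent. Let $W$ be the invertible $3\times3$ block formed by the new rows and columns. The other twelve measurements are $W$ and $W\gamma$, so they generate $\mathbb Q(W,\gamma)$. We have

$$
f=\sum_a\gamma_af_a,\qquad x=\sum_a\gamma_ax_a,\qquad y=\sum_a\gamma_ay_a . \tag{4}
$$

Consider the list of eighteen elements

$$
t''=(f_1,x_1,f_2,y_2,x_3,y_3,\gamma,W).
$$

The first identity in (4) lets us exchange $f_3$ and $f$. Hence $\mathbb Q(t')=K(f,t'')=\mathbb Q(t,t'')$.

The three identities in (4) also give $f_3,x_2,y_1\in L(t'')$. By Lemma 6, the new field $L'$ has transcendence degree eighteen over $L$. It is generated over $L$ by $W$ and the nine coordinates of the $v^a$. Thus $L'=L(t'')=\mathbb Q(Y)(t')$. The length of $t'$ is $|t|+18$, which is the transcendence degree of $L'$ over $\mathbb Q(Y)$. So $t'$ is algebraically independent over $\mathbb Q(Y)$. $\square$

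**Proof of Proposition 1.**

*Step 1: computing the forms.* Start with $X=Y$ and no measurements, and cone twice. Each entry of $Y$ is now $\equiv$ an entry of a generic rank-three matrix. Subtraction yields zero, negation, addition and doubling. Hence polynomially many uses of Lemma 7 produce a frame $(Z,Y,t)$ with

$$
Z_{e_j}\equiv\ell_j(Y).
$$

We give each form its own final subtraction, so the $e_j$ are distinct and unmeasured. Regard $Y$ and $t$ as rational functions of $Z$.

*Step 2: fixing scales.* Take a fresh generic rank-three matrix $X^0$ of the same size as $Z$, with rows $u_i$ and columns $v_j$. Add two rows $a,b$, each with three measured entries. For each original row $u_i$, add three columns, each measured against $u_i,a,b$. Then add a row $u_i'$, measured against these three columns. In the rectangular model, also perform the transposed construction for the original columns.

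Let $X$ be the enlarged matrix, and let $t^\circ$ list the entries measured in this step. By Lemma 6, they are independent generators of $\mathbb Q(X)$ over $\mathbb Q(X^0)$. Cramer's rule gives

$$
u_i'=\xi_iu_i+\eta_ia+\zeta_ib,\qquad \xi_i,\eta_i,\zeta_i\in\mathbb Q(t^\circ).
$$

These coefficients are nonzero, since any three rows are independent. Put $\alpha_i=-\xi_i/\eta_i$. Define $\beta_j$ likewise for the columns, with $\beta_j=\alpha_j$ in the symmetric model.

Rescaling rows and columns is an automorphism of the rank-three variety over $\mathbb Q(t^\circ)$. Therefore

$$
Z_{ij}:=\alpha_i\beta_jX^0_{ij}
$$

is generic over $\mathbb Q(t^\circ)$, and $\mathbb Q(X)=\mathbb Q(Z)(t^\circ)$. Substituting this $Z$ into Step 1 gives a frame $(X,Y,(t,t^\circ))$. We replace each measured entry $Z_{ij}$ by $X_{ij}$, which leaves the field of measurements unchanged. Property 2) now holds, with coefficients in that field. The only measurements that are not entries have the form

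$$
\langle\alpha_iu_i-\alpha_gu_g,\ \beta_jv_j-\beta_hv_h\rangle,\qquad i\ne g,\quad j\ne h. \tag{5}
$$

*Step 3: removing the cross-differences.* Give actual rows level zero. Give level one to the virtual rows

$$
w_i:=\alpha_iu_i-a=(\zeta_ib-u_i')/\eta_i ,
$$

and level two to the virtual rows

$$
\alpha_iu_i-\alpha_gu_g=w_i-w_g .
$$

Both identities have the form (3). For the first, take $(p_1,p_2;q_1,q_2)=(a,u_i;b,u_i')$. For the second, take $(u_i,u_g;w_i,w_g)$. The vectors $w,p_1,q_1$ span the same space as $u_i,a,b$ in the first case and as $u_i,u_g,a$ in the second, so they are independent. All coefficients lie in $\mathbb Q(t^\circ)$, and the entries in $t^\circ$ are never replaced. Assign levels to columns in the same way.

Lemma 8, or its transpose, now applies to every measurement with positive total level. It replaces that measurement by nineteen of strictly smaller total level. Each measurement (5) has total level four, so a bounded number of replacements turns it into entries. All newly measured entries involve a new row or column, so the $e_j$ remain unmeasured. Lemma 8 preserves properties 1) and 2).

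*Step 4: reaching rank $r$.* Cone $r-3$ more times, and let $\Omega_0$ be the set of measured positions. The construction takes polynomial time and satisfies 1) and 2). A measured $3\times3$ block from Step 2 becomes a measured $r\times r$ block.

It remains to check 3). In every operation other than coning, the earlier matrix is, up to diagonal congruence, a principal submatrix of the later one with the same rank. The two therefore have the same signature. By Lemma 5, $X\succeq0$ exactly when $Y\succeq0$ and all coning pivots are positive. These pivots belong to $\mathbb Q(t)$. Let $T$ be the set where they are defined and positive. It is open, and it is nonempty because PSD matrices are Zariski dense among symmetric matrices of rank at most $r$. $\square$

### 7.2 Proof of Lemma 3

Take a sentence as in Lemma 1(1). Define a continuous function $g(\tau,x)$ by replacing each atom $P>0$ by $P$, each $\wedge$ by $\min$, and each $\vee$ by $\max$. The sentence is true exactly when $\min_\tau\max_xg>0$. By Lemma 1(3), this is equivalent to $\min_\tau\max_xg\ge\varepsilon$, where $\varepsilon=2^{-2^N}$ and $N$ is polynomially bounded.

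Put $\tau_i=\sigma_i/\sqrt{1+\sigma_i^2}$. By continuity, the sentence is true exactly when, for every real $\sigma$, some $x\in[-1,1]^q$ gives $g\ge\varepsilon$. Introduce a variable for each intermediate value in computing $\tau$, $g$ and $\varepsilon$, the last by repeated squaring. All constraints can be written as integer quadratic equations:

- Define $\tau_i$ by $\tau_i=\sigma_i\rho_i$, $\tau_i^2+\rho_i^2=1$ and $\rho_i\ge0$.
- Express $w=\min(a,b)$ by $a\ge w$, $b\ge w$ and $(a-w)(b-w)=0$. Treat $\max$ similarly.
- Express each inequality $a\ge0$ as $a=\omega^2$, with a new variable $\omega$.

We obtain an equivalent sentence $\forall\sigma\,\exists y\ \bigwedge_jh_j(\sigma,y)=0$. All its solutions satisfy $\|y\|<R$, for an integer $R$ of polynomial bit length.

If the sentence is false, then

$$
\sup_\sigma\ \min_{\|y\|\le R}\ \min\bigl\{1,\max_j|h_j(\sigma,y)|\bigr\}>0 .
$$

By Lemma 1(3), this number exceeds $2^{-2^{N'}}$ for a polynomially bounded $N'$. Let the variable $x$ of Lemma 3 be $(y,\delta_0,\dots,\delta_{N'})$, and let its quadratics be

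$$
R^2-\|y\|^2,\qquad \delta_i,\qquad 1-2\delta_0,\qquad
\delta_{i-1}^2-\delta_i\ \ (i\geq1),\qquad \delta_{N'}\pm h_j .
$$

If the sentence is true, they can all be made positive for every $\sigma$, which is case (Y). Whenever they are all nonnegative, we have $\|y\|\le R$ and $|h_j|\le\delta_{N'}\le2^{-2^{N'}}$. A false sentence therefore gives case (N). Finally, requiring them all to be at least $-1$ bounds $y$ and, by induction, every $\delta_i$. $\square$

## 8 Conclusions

In every fixed rank $r\geq3$, generic matrix completion is as general as solving quadratic equations with generic right-hand sides. Consequently, real GRR is $\forall\exists\mathbb R$-complete, while PSD identifiability and real identifiability of a single entry are $\forall\mathbb R$-complete. Efficient exact criteria for these properties can be expected only for restricted patterns.

The following problems remain open:

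- Determine the complexity of these questions in rank two, where Lemma 8 is unavailable.
- Decide whether birationality of quadratic maps can be tested in randomized polynomial time. By Theorem 4, this would give an exact uniqueness test for whole rectangular matrices.
- Determine how many typical ranks a pattern without fixed zeros can have.
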